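\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\im}{\mathrm{Im}}
\begin{document}
\title{Holding Arbitrarily Many Atoms in an Attractive Bose-Einstein
Condensate with a Weak Quadrupole Pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A harmonically trapped condensate with attractive interactions collapses
above a critical number of atoms. Gaussian variational calculations have
indicated that driving a quadrupolar surface mode can raise this number
several times. We prove, for the full three-dimensional Gross-Pitaevskii
equation, that the attainable gain is unbounded. An arbitrarily weak
rotating quadrupole, applied for a time logarithmic in the final atom
number, stretches the growing condensate within the lowest Landau level.
The drive is then switched off. The original static trap holds the cloud,
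at bounded size, for a time exponentially long in a power of its length.
No ansatz or symmetry is imposed on the wavefunction. Collapse is blocked
by an adiabatic invariant, the period-averaged interaction energy.
\end{abstract}
\maketitle

A dilute Bose-Einstein condensate is shaped by the competition between
kinetic pressure, confinement and interatomic forces~\cite{RMP}. Take $N_0$
atoms of mass $M$ and scattering length $a<0$ in a spherical trap of
frequency $\omega_0$, and use $\omega_0^{-1}$, $\hbar\omega_0$ and
$\ell_0=\sqrt{\hbar/M\omega_0}$ as units. The normalized wavefunction obeys
the Gross-Pitaevskii (GP) equation
\begin{equation}
i\partial_t\psi=\big[H_0+W_{\rm lab}(\vec r,t)-g(t)|\psi|^2\big]\psi,
\qquad H_0=\tfrac12(p^2+r^2),\qquad g=\frac{4\pi N_0|a|}{\ell_0},
\label{GP}
\end{equation}
where $W_{\rm lab}$ is an external drive. Filling and losses enter through
the time dependence of $N_0$.

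Without driving, the metastable ground state disappears at
$N_{\rm s}\approx0.57\,\ell_0/|a|$~\cite{Nmax}. Pattanayak, Gammal, Sackett
and Hulet proposed to pass this limit by weakly driving a quadrupolar
surface mode~\cite{PGSH}. Within a Gaussian ansatz they found gains
$N_0/N_{\rm s}$ of up to about $4.8$, where their data end. That ansatz
cannot describe a cloud that fragments, and fragmentation defeats a related
proposal: vortex states hold more atoms~\cite{vortex}, but they can split
into pieces that collapse~\cite{split}. Other remedies modulate $a$
rapidly~\cite{Fesh} or let the gas expand~\cite{expand}. The stability
theorems known to us for rotating attractive gases rest on an energy
barrier, which is lost at large $g$~\cite{rot}. Averaging theorems for
Landau levels give the dynamics on the nonlinear time scale~\cite{FMS}, but
not far beyond it.

In this Letter we prove that a weak surface-mode drive can raise the number
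of atoms by any factor, for any prescribed time, with the trap and the
scattering length fixed. The result holds for Eq.~(\ref{GP}) itself and for
a whole ball of initial states. We work in the frame rotating at the trap
frequency. There $u=e^{it(L_z+3/2)}\psi$ satisfies
\begin{equation}
i\partial_tu=\big[K+W-g|u|^2\big]u,\qquad
K=H_0-L_z-\tfrac32
=\tfrac12\big[(p_x+y)^2+(p_y-x)^2+p_z^2+z^2-3\big].
\label{rot}
\end{equation}
The spectrum of $K$ is $\{0,1,2,\dots\}$, so $U(t)=e^{-itK}$ has period
$2\pi$. Its kernel is the lowest Landau level (LLL), made of the states
$f(x+iy)e^{-r^2/2}$ with $f$ entire. Writing $\|\cdot\|_p$ for the $L^p$
norm and $\langle v,w\rangle=\int\bar vw$, we characterize a state by
\begin{equation}
\kappa(u)=\langle u,Ku\rangle,\qquad
\sigma(u)^4=\frac1{2\pi}\int_0^{2\pi}\|U(t)u\|_4^4\,dt .
\end{equation}
Thus $\kappa$ is the excitation energy above the LLL, and $-g\sigma^4/2$ is
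the interaction energy averaged over a period of linear motion. The latter
is the familiar Hamiltonian of first-order resonant
averaging~\cite{FMS,CR}.

The drive is specified by an envelope $s(t)$ with $s(0)=0$ and an amplitude
$0<\alpha\le1$. Let $\dot s$ rise linearly from $0$ to $\alpha/2$ in a time
$2/\alpha$, stay constant, and return linearly to $0$ in a time $2/\alpha$,
ending at $t_{\rm p}$. With $q=\tanh s$, put
\begin{equation}
W=-2\dot s\,xy-\tfrac12(\dot\beta_1+\beta_1^2)x^2
-\tfrac12(\dot\beta_2+\beta_2^2)y^2,\qquad
\beta_1=\tfrac12\dot s(1+q),\quad\beta_2=-\tfrac12\dot s(1-q),
\label{W}
\end{equation}
for $t\le t_{\rm p}$, and $W=0$ afterwards. In the laboratory the first
term is $\dot s\,[(x^2-y^2)\sin2t-2xy\cos2t]$. It drives two degenerate
quadrupolar modes in quadrature at their ideal-gas frequency $2\omega_0$,
with modulation depth $\alpha$. The other terms are of second order, since
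$|\dot\beta_j+\beta_j^2|\le|\ddot s|+\dot s^2\le\alpha^2/2$. The final
length of the cloud is set by $R=\cosh s(t_{\rm p})$, which we take to be
at least $2$. Since $s(t)\ge\alpha t/2-1$ during the pulse,
\begin{equation}
t_{\rm p}\le\frac2\alpha\,(1+\ln2R).
\end{equation}
Stretching into the LLL by a rotating quadrupole is the geometric squeezing
of Fletcher \emph{et al.}~\cite{squeeze}. Sharma and Mueller showed that a
plain ramp leaves an excitation that grows with the length of the
cloud~\cite{SM}. The second-order terms in Eq.~(\ref{W}), found by
scaling and inverse engineering~\cite{scaling}, remove it exactly.

We now state the results. Throughout, $c$ and $C$ denote positive numerical
constants, independent of the state and of all parameters, whose values may
change from line to line. The first result concerns the static trap.

\emph{Storage theorem. Let $W=0$, and let $u(0)$ be normalized with finite
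$\langle H_0\rangle$. Let $g$ be Lipschitz, with
$|g(0)|+\int_0^\infty|\dot g|\,dt\le g_*$. Put $\sigma_0=\sigma(u(0))$,
$\kappa_0=\kappa(u(0))$ and}
\begin{equation}
\eta=\sigma_0+(\sigma_0\kappa_0)^{1/3},\qquad\epsilon=g_*\eta^2 .
\end{equation}
\emph{If $\epsilon\le c$, the solution exists for
$0\le t\le e^{c/\epsilon}$, and on this interval}
\begin{equation}
\|u(t)\|_4\le C\eta,\qquad
\langle H_0\rangle_t\le\langle H_0\rangle_0+C\epsilon\eta^2 .
\end{equation}

The first bound keeps the interaction energy under control. The second
excludes both collapse and escape, since it bounds $\langle p^2\rangle$ and
$\langle r^2\rangle$. Only $\epsilon$ has to be small, and $g_*$ may be
arbitrarily large. The next result shows that the pulse produces such
states.

\emph{Loading theorem. Let $u(0)$ be normalized with $\|H_0u(0)\|_2\le2$,
and put $e_0=\langle H_0\rangle_0-3/2$. Apply the pulse (\ref{W}). If}
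\begin{equation}
\delta=\int_0^{t_{\rm p}}\frac{|g(t)|}{\cosh s(t)}\,dt\le c,
\end{equation}
\emph{then the solution exists throughout the pulse, and at $t=t_{\rm p}$}
\begin{equation}
\sigma^4\le C/R,\qquad\kappa\le C(e_0+\delta^2),\qquad
\langle H_0\rangle\le CR^2 .
\end{equation}

The ground state of the trap has $\|H_0u\|_2=3/2$, so the hypothesis allows
perturbations of fixed size and arbitrary symmetry. To combine the
theorems, fill the condensate at a constant rate, as in Ref.~\cite{PGSH},
up to any final value: $g(t)=\min(\gamma t,g_*)$. Then
$\delta\le\int_0^\infty2\gamma t\,e^{1-\alpha t/2}dt=8e\gamma/\alpha^2$,
whatever $g_*$ and $R$ may be. For $\gamma\le c\alpha^2$ the state left by
the pulse therefore has
\begin{equation}
\epsilon\le Cg_*\big[R^{-1/2}+R^{-1/6}(e_0+\delta^2)^{2/3}\big]
\le Cg_*R^{-1/6}.
\end{equation}
This gives our main result. \emph{For every drive amplitude $\alpha$, every
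fill rate $\gamma\le c\alpha^2$, every $g_*$ and every $R\ge Cg_*^6$, the
condensate keeps an rms radius below $CR$ and does not collapse for a
time}
\begin{equation}
T\ge\exp\big(cR^{1/6}/g_*\big)
\label{main}
\end{equation}
\emph{after the drive has stopped. If $e_0+\delta^2\le R^{-1/2}$, it
suffices that $R\ge Cg_*^2$, and then $T\ge\exp(cR^{1/2}/g_*)$.}
Since $R$ is free, $T$ can exceed the filling time and any other given
time. The guaranteed atom number grows exponentially with the pulse
duration, and at fixed atom number the guaranteed lifetime grows doubly
exponentially.

To understand this, note that collapse converts interaction energy into
kinetic energy. In the rotating frame kinetic energy comes in whole quanta,
while the nonlinear motion has rates of at most order $\epsilon$. The
conversion is thus a process of very high order, and until it occurs
$\sigma$ cannot grow. A lump of size $\ell_0$ holding a fraction $f$ of the
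atoms contributes about $f^2$ to $\sigma^4$, so its own coupling $gf$ is at
most of order $\epsilon$. The cloud may break into droplets, as repulsive
LLL strips do~\cite{drop}, but no droplet becomes supercritical. Angular
momentum alone gives no such protection, because a collapsing cloud can
carry any amount of it in its center-of-mass motion~\cite{WGS}. Exponential
freezing of energy exchange is a classical phenomenon~\cite{Nekh}. What
must be shown here is that it holds uniformly in the atom number, for a
three-dimensional equation that can blow up.

We now prove the storage theorem. We use the standard local
theory~\cite{Caz}, whose proofs also apply to Lipschitz $g$. The solution
is unique and continues as long as $\langle H_0\rangle$ stays bounded. It
conserves its norm and $\langle L_z\rangle$, and it obeys
\begin{equation}
\frac d{dt}\Big[\kappa(u)-\frac g2\|u\|_4^4\Big]
=-\frac{\dot g}2\|u\|_4^4 .
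\label{energy}
\end{equation}
As $\langle H_0\rangle=\kappa+\langle L_z\rangle+3/2$, the solution can
cease to exist only if $\|u\|_4$ becomes unbounded.

First, $\sigma$ and $\kappa$ control the $L^4$ norm. There is a numerical
constant $A\ge1$ such that
\begin{equation}
\sup_t\|U(t)u\|_4\le A\big[\sigma+(\sigma\kappa)^{1/3}\big].
\label{interp}
\end{equation}
To see this, let $f=u-U(\tau)u$ with $\tau>0$. From
$|1-e^{-i\tau n}|^2\le2\tau n$ we get $\|f\|_2^2\le2\tau\kappa$. Since $f$
is orthogonal to the LLL, the diamagnetic inequality and the gap of $K$
give
$\|\nabla|f|\|_2^2\le\langle f,(2K+3)f\rangle\le5\langle f,Kf\rangle
\le20\kappa$. The Gagliardo-Nirenberg inequality
$\|f\|_4\le C\|f\|_2^{1/4}\|\nabla|f|\|_2^{3/4}$ then yields
$\|u\|_4\le\|U(\tau)u\|_4+C\tau^{1/8}\kappa^{1/2}$. Averaging over
$0<\tau<\theta\le1$ and using H\"older's inequality, we find
\[
\|u\|_4\le(2\pi/\theta)^{1/4}\sigma+C\theta^{1/8}\kappa^{1/2}.
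\]
Choose $\theta=\min\{1,(\sigma^2/\kappa)^{4/3}\}$. This proves
Eq.~(\ref{interp}), because $\sigma$ and $\kappa$ are invariant under
$U(t)$. We set $B=4A$.

Second, we expand the evolution in powers of $g$, measuring everything in
$L^4$ as in low-energy scattering theory~\cite{Strauss}. Up to a rotation
and a phase, $U(t)$ is the oscillator propagator. It is unitary and its
kernel has modulus $|2\pi\sin t|^{-3/2}$, so by interpolation
\begin{equation}
\|U(t)f\|_4\le|2\pi\sin t|^{-3/4}\|f\|_{4/3}.
\label{disp}
\end{equation}
The factor on the right is integrable over a period. For functions of time
on $[0,2\pi n]$, with $n$ a positive integer, define
\[
\nn f=\max\Big\{\frac1\eta\sup_t\|f(t)\|_4,\;
\frac1{\sigma_0}\Big[\frac1{2\pi n}\int_0^{2\pi n}\|f(t)\|_4^4\,dt
\Big]^{1/4}\Big\}.
\]
For a state $u$, let $\nn u$ be this norm of $U(t)u$, which does not depend
on $n$. By Eq.~(\ref{disp}), the bound
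$\|f_1\bar f_2f_3\|_{4/3}\le\prod_j\|f_j\|_4$ and Young's inequality in
time,
\begin{equation}
|\!|\!|\int_0^tU(t-t')\,f_1\bar f_2f_3(t')\,dt'\,|\!|\!|
\le Cn\eta^2\,\nn{f_1}\,\nn{f_2}\,\nn{f_3}.
\label{tri}
\end{equation}
Here $f_1$ and $f_2$ are bounded uniformly in time, which gives the factor
$\eta^2$. The same estimate holds with upper limit $2\pi n$ in place of $t$.

Now iterate the integral equation
$u(t)=U(t)u(0)+i\int_0^tU(t-t')\,g|u|^2u\,dt'$. The term of order $k$ in
$g$ is a sum over at most $7^k$ ternary trees with $k$ vertices, and
Eq.~(\ref{tri}) applies at each vertex. If $\nn{u(0)}\le B$ and $\epsilon$
is small, the series converges over one period. Its sum is the solution,
since Eq.~(\ref{disp}) gives uniqueness among functions bounded in $L^4$.
Hence the solution survives the period, with
\begin{equation}
\sup_{0\le t\le2\pi}\|u(t)\|_4\le2B\eta,\qquad\nn{u(2\pi)}\le2B .
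\label{period}
\end{equation}

For constant $g$, let $\Phi$ be the map that advances a state by one
period, and write its $n$th iterate as the power series
$\Phi^n(u)=u+\sum_{k\ge1}g^kP_k(n,u)$. Each $P_k$ is homogeneous of degree
$2k+1$ in $u$. For $\nn u,\nn v\le1$,
\begin{equation}
\nn{P_k(n,u)}\le(Cn\eta^2)^k,\qquad
|\langle v,P_k(n,u)\rangle|\le Cn\sigma_0^4\,(Cn\eta^2)^{k-1}.
\label{Pk}
\end{equation}
The first bound is the tree estimate. For the second, $U(2\pi n)=1$ turns
each tree into
$i\int_0^{2\pi n}\langle U(t)v,f_1\bar f_2f_3\rangle\,dt$, where the $f_j$
are its three branches. H\"older's inequality in space and time bounds this
by $2\pi n\sigma_0^4\nn v\prod_j\nn{f_j}$. Both bounds hold for the
underlying real-multilinear maps, with independent arguments. Moreover,
Eq.~(\ref{disp}) gives
\[
\Big\|\int U(-t)F(t)\,dt\Big\|_2^2\le
\iint|2\pi\sin(t-t')|^{-3/4}\|F(t)\|_{4/3}\|F(t')\|_{4/3}\,dt\,dt',
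\]
so the $P_k$ are continuous polynomials on the Banach space with norm
$\|u\|_2+\nn u$. The algebra that follows takes place in that space. The
$L^2$ norm will enter none of the estimates.

Third, we construct the invariant, using the interpolating vector field of
a near-identity map~\cite{GV}. The map $\Phi$ preserves the symplectic form
$\im\langle v,w\rangle$. Indeed, for two solutions of the linearized
equation,
$d\langle v,w\rangle/dt=ig\int(u^2\bar v\bar w-\bar u^2vw)$ is real. Next,
$\Phi$ is the identity at $g=0$, so the operation
$\Delta F=F\circ\Phi-F$ raises the order in $g$ by at least one. The
formula $\Phi^n=\sum_j\binom nj\Delta^j\mathrm{id}$ then shows that
$P_k(n,u)$ is a polynomial in $n$ of degree at most $k$, vanishing at
$n=0$. This defines a formal series $\Phi^\tau$ for every real $\tau$. The
identities
\[
\Phi^\tau\circ\Phi=\Phi\circ\Phi^\tau,\qquad
\im\langle D\Phi^\tau v,D\Phi^\tau w\rangle=\im\langle v,w\rangle,
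\]
where $D$ is the derivative in $u$, are polynomial in $\tau$ at each order
in $g$. They hold at the positive integers and hence for all $\tau$.
Differentiating at $\tau=0$, we find that
$X=\partial_\tau\Phi^\tau|_{\tau=0}=\sum_kg^kX_k$ satisfies
\begin{equation}
X\circ\Phi=D\Phi\,X,\qquad
\im\langle DX_k\,v,w\rangle+\im\langle v,DX_k\,w\rangle=0 .
\label{Xid}
\end{equation}
Lagrange interpolation at $n=0,\dots,k$ gives the explicit form
\begin{equation}
X_k(u)=\sum_{n=1}^k\frac{(-1)^{n-1}}n\binom kn P_k(n,u).
\label{Xk}
\end{equation}
Define
\begin{equation}
J_k(u)=\frac{\im\langle u,X_k(u)\rangle}{\pi(k+1)},\qquad
J=\sum_{k\ge1}g^{k-1}J_k .
\end{equation}
Since $X_1=i\int_0^{2\pi}U(-t)|U(t)u|^2U(t)u\,dt$, we have $J_1=\sigma^4$.
The second identity in Eq.~(\ref{Xid}) and Euler's relation
$DX_k\,u=(2k+1)X_k$ give $DJ_k\,v=(2/\pi)\,\im\langle v,X_k\rangle$.
Therefore
\[
g\,D(J\circ\Phi)v=\frac2\pi\,\im\langle D\Phi\,v,D\Phi\,X\rangle
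=\frac2\pi\,\im\langle v,X\rangle=g\,DJ\,v .
\]
Both $J\circ\Phi$ and $J$ vanish at $u=0$, so $J\circ\Phi=J$ to all orders
in $g$.

The series $J$ need not converge, and we truncate it. By Eqs.~(\ref{Pk})
and (\ref{Xk}), $J_k$ comes from a $(2k+2)$-linear form of norm at most
$C\sigma_0^4(Ck\eta^2)^{k-1}$. When $\Phi(u)$ is inserted into this form,
there are at most $2^{2k+1+l}$ ways to distribute $l$ powers of $g$ among
the arguments. Hence there is a numerical constant $\Lambda$ such that, on
the ball $\nn u\le2B$, the coefficient of $g^l$ in $J_k(\Phi(u))$ has
modulus at most
\begin{equation}
\Lambda\sigma_0^4\,(\Lambda k\eta^2)^{k-1}(\Lambda\eta^2)^l,
\qquad k\ge1,\quad l\ge0.
\label{coef}
\end{equation}
Enlarging $\Lambda$, we may assume that the value at $l=0$ also bounds the
Lipschitz constant of $J_k$ on this ball. Put
\[
m=\lfloor1/(4\Lambda\epsilon)\rfloor,\qquad
I_g=\sum_{k=1}^mg^{k-1}J_k ,
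\]
and let $|g|\le g_*$. In $I_g(\Phi(u))-I_g(u)$ all terms of total order
$k-1+l<m$ cancel. By Eq.~(\ref{coef}), each remaining term is at most
$\Lambda\sigma_0^44^{-(k-1+l)}$. Summing over $k\le m$ and $l\ge m-k+1$
gives
\begin{equation}
|I_g(\Phi(u))-I_g(u)|\le C\sigma_0^4\,m\,4^{-m}\le C\sigma_0^4\,2^{-m}.
\label{drift}
\end{equation}
On the same ball, summing the bounds for $l=0$ with
$\Lambda k\epsilon\le1/4$ gives
\begin{equation}
|I_g(u)-\sigma(u)^4|\le C\epsilon\sigma_0^4,\qquad
|\partial_gI_g(u)|\le C\eta^2\sigma_0^4,\qquad
|I_g(u)-I_g(v)|\le C\sigma_0^4\nn{u-v}.
\label{Iprop}
\end{equation}

Finally, we restore the time dependence of $g$ and close the argument. Let
$u_n=u(2\pi n)$ and $g_n=g(2\pi n)$, and let $V_n$ be the integral of
$|\dot g|$ over the following period, so that $\sum_nV_n\le g_*$. Within
that period, a product of $k$ values of $g$ differs from $g_n^k$ by at most
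$kg_*^{k-1}V_n$. If $\nn{u_n}\le B$, the tree expansion therefore gives
$\nn{u_{n+1}-\Phi(u_n)}\le C\eta^2V_n$, with $\Phi$ taken at $g=g_n$. Both
states lie in the ball of radius $2B$. Equations~(\ref{drift}) and
(\ref{Iprop}) now give
\begin{equation}
|I_{g_{n+1}}(u_{n+1})-I_{g_n}(u_n)|\le C\sigma_0^4\,(2^{-m}+\eta^2V_n).
\label{step}
\end{equation}
We claim that $\nn{u_n}\le B$ for all $n\le2^{m/2}$. For $n=0$ this follows
from Eq.~(\ref{interp}). Suppose it holds at all indices below $n$. By
Eq.~(\ref{period}), the solution reaches the time $2\pi n$ with
$\|u(t)\|_4\le2B\eta$. Integrating Eq.~(\ref{energy}) and summing
Eq.~(\ref{step}), we obtain
\begin{equation}
\kappa(u(t))\le\kappa_0+16B^4\epsilon\eta^2,\qquad
|\sigma(u_n)^4-\sigma_0^4|\le C\sigma_0^4\,(\epsilon+2^{-m/2}).
\label{boot}
\end{equation}
For small $\epsilon$ these imply $\kappa(u_n)\le\kappa_0+\eta^2$ and
$\sigma(u_n)\le2\sigma_0$. Since $\sigma_0\le\eta$, Eq.~(\ref{interp})
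gives
\[
\sup_t\|U(t)u_n\|_4\le
A\big[2\sigma_0+(2\sigma_0\kappa_0+2\sigma_0\eta^2)^{1/3}\big]\le4A\eta .
\]
Thus $\nn{u_n}\le B$, which proves the claim. The time
$2\pi\lfloor2^{m/2}\rfloor$ exceeds $e^{c/\epsilon}$, and the bound on
$\langle H_0\rangle$ follows from Eq.~(\ref{boot}) and the conservation of
$\langle L_z\rangle$. The storage theorem is proved.

We turn to the loading theorem. Let $b_1=(1-q)^{-1/2}$ and
$b_2=(1+q)^{-1/2}$, so that $\dot b_j/b_j=\beta_j$ and $b_1b_2=\cosh s$.
Make the unitary change of variables
\begin{equation}
u=\frac{e^{i\Theta}}{\sqrt{b_1b_2}}\,
\varphi\Big(\frac x{b_1},\frac y{b_2},z,t\Big),\qquad
\Theta=\tfrac12\beta_1x^2+\tfrac12\beta_2y^2+qxy ,
\label{change}
\end{equation}
which is the identity at $t=0$. The phase adds $\partial_t\Theta$ to the
potential. It also replaces the two kinetic momenta in Eq.~(\ref{rot}) by
$p_x+(1+q)y+\beta_1x$ and $p_y-(1-q)x+\beta_2y$. On expanding the squares,
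the terms $\frac12\beta_1(xp_x+p_xx)$ and $\frac12\beta_2(yp_y+p_yy)$ are
absorbed by the time-dependent dilation. The other terms that contain
$\dot s$ or $\ddot s$ add up to
\[
\tfrac12(\dot\beta_1+\beta_1^2)x^2+\tfrac12(\dot\beta_2+\beta_2^2)y^2
+\big[\dot q+\beta_1(1+q)-\beta_2(1-q)\big]xy .
\]
The last bracket equals $2\dot s$, so this sum cancels $W$ exactly. What
remains, in the scaled coordinates, is
\begin{equation}
i\partial_t\varphi=K_q\varphi-\frac{g}{\cosh s}|\varphi|^2\varphi,\qquad
K_q=(1-q)n_x+(1+q)n_y+n_z-\sqrt{1-q^2}\,L_z ,
\label{phi}
\end{equation}
where $n_j=(p_j^2+x_j^2-1)/2$. The operator $K_q$ conserves the total
number of oscillator quanta, and its normal-mode frequencies are $0$, $2$
and $1$. It therefore commutes with $H_0$ and satisfies
$0\le K_q\le2(H_0-3/2)$. In particular, for $g=0$ the pulse carries the
ground state exactly into the LLL state
$u\propto\exp[-r^2/2+q(x+iy)^2/2]$.

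The domain of $H_0$ consists of the functions in the Sobolev space $H^2$
with $r^2f\in L^2$. In three dimensions it is a Banach algebra (see, e.g.,
Ref.~\cite{FMS}), so
$\|H_0(f_1\bar f_2f_3)\|_2\le C\prod_j\|H_0f_j\|_2$. The linear propagator
of Eq.~(\ref{phi}) preserves $\|H_0f\|_2$. For $\delta\le c$, the integral
form of Eq.~(\ref{phi}) is thus a contraction over the whole pulse, and
\[
\|H_0\varphi\|_2\le3,\qquad\|H_0(\varphi-\varphi_{\rm lin})\|_2\le C\delta ,
\]
where $\varphi_{\rm lin}$ is the solution for $g=0$. At $t_{\rm p}$ the
$\beta_j$ vanish, and Eq.~(\ref{change}) transforms $K$ into $K_q$.
Consequently
\[
\|U(t)u\|_4^4=R^{-1}\|e^{-itK_q}\varphi\|_4^4\le C/R,\qquad
\kappa^{1/2}\le\sqrt2\,\|(H_0-\tfrac32)^{1/2}\varphi\|_2
\le\sqrt{2e_0}+C\delta .
\]
Since $b_1\le\sqrt2R$ and $1/\sqrt2\le b_2\le1$, we also have
$\langle H_0\rangle\le CR^2$. This proves the loading theorem, and with it
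Eq.~(\ref{main}).

The lifetime found here is far longer than dilution alone explains.
Continuing the last argument past the pulse, which uses only the low
density, would control the cloud for a time of order $R/g_*$. For a
well-prepared cloud with $g_*=R^{1/4}$, that time is $R^{3/4}$, whereas the
storage theorem gives $\exp(cR^{1/4})$. The theorem also applies to states
prepared in other ways. The vortex $u\propto(x+iy)^je^{-r^2/2}$ has
$\kappa=0$ and $\sigma^4=(2\pi)^{-3/2}4^{-j}\binom{2j}j$. For
$g_*\le cj^{1/4}$, this state and its small perturbations avoid collapse
for a time $\exp(cj^{1/4}/g_*)$, whether or not the vortex splits. Some
restriction on $\epsilon$ is unavoidable, since the ground state ($j=0$)
collapses when $g$ is large.

The results have definite limits. The guaranteed lifetime is finite. We
have not optimized the constants, so we claim no particular gain for the
parameters of an existing experiment. The theory is mean-field, with
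$N_0(t)$ prescribed, and it uses the exact axial symmetry of the trap and
the exact periodicity of $U(t)$. Our pulse also differs from the
continuous axisymmetric drive of Ref.~\cite{PGSH}, whose frequency response
we do not derive. Lastly, the gain is measured at fixed trap frequency and
is paid for in the length of the cloud.

Within these limits, the critical number bounds the population of the
ground state but not the number of atoms that the trap can hold. The
stabilization by surface modes suggested in Ref.~\cite{PGSH} has a form
that survives in the full field equation, has no ceiling, and outlasts the
drive. Geometric squeezing has been demonstrated for repulsive
gases~\cite{squeeze}. Repeating it with attractive atoms would show how
large $\epsilon$ may be in practice.

\end{document}
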